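\documentclass[]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}
\title{How much amplifier noise can non-Gaussian entanglement withstand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the survival of two-mode entanglement under phase insensitive amplification when the input state is unrestricted. An amplifier of intensity gain $|G|^2$ and excess noise $\eta$ enters through the number $\nu=\eta(1+\eta)(|G|-|G|^{-1})^2$, and is entanglement breaking for $\nu\geq1$. Entanglement was known to survive two amplifiers if $\nu_1+\nu_2<1$. We prove that for $\nu_1<3/4$ it can survive if and only if $\nu_2<1$. For symmetric amplification this raises the tolerable noise from $\nu<1/2$ to $\nu<3/4$. The reason is that, for $\nu<3/4$, one use of the amplifier followed by postselection transmits a system of any finite dimension with fidelity arbitrarily close to one. We prove that this is impossible for $\nu>3/4$. The results extend to attenuators and to additive noise.
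\end{abstract}

\maketitle

The noise that accompanies linear amplification limits the gain at which light can remain entangled. Agarwal and Chaturvedi \cite{AC} found this limit for the two-mode squeezed vacuum. When both modes are amplified equally, the entanglement is lost before the intensity gain reaches $2$. Non-Gaussian states were later shown to do better, for ideal amplifiers \cite{ACR,NMC} and for noisy ones \cite{SIS}. This raised the question of how much noise is needed to make the output separable for \emph{every} input, a property known as entanglement annihilation \cite{MZ}. The largest regions of survival that we know of are due to Filippov and Ziman \cite{FZ} for identical channels and to Filippov and Termanova \cite{FT} for different ones. A wide gap separates these regions from the noise at which one of the channels becomes entanglement breaking \cite{Holevo}.

In this letter we close most of that gap. We first construct non-Gaussian states which a single noisy amplifier transmits almost perfectly, conditional on the success of a filter at its output. We then apply them to symmetric and asymmetric amplification, where our main results are eqs.~(\ref{sym}) and (\ref{asym}). The second of these is a necessary and sufficient condition. Finally we show, in eq.~(\ref{sharp}), that the noise threshold for almost perfect transmission is exactly the one reached by the construction. We begin with one amplifier.

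\medskip
\noindent{\it I. Phase Insensitive Amplifier with Postselection}:~
A phase insensitive Gaussian channel $\Phi$ multiplies the mean field by $\sqrt\kappa>0$ and changes the covariance matrix $V$ to $\kappa V+\mu I$. Here $\mu\geq|\kappa-1|/2$, and the vacuum has $V=I/2$. An amplifier made of $N_1$ excited and $N_2<N_1$ unexcited atoms has \cite{AC}
\begin{equation}
\kappa=|G|^2,\qquad \mu=(\eta+\tfrac12)(|G|^2-1),\qquad \eta=\frac{N_2}{N_1-N_2}.
\end{equation}
Attenuators ($\kappa<1$) and additive noise ($\kappa=1$) are included in what follows. We measure the noise by
\begin{equation}
\nu=\frac{4\mu^2-(\kappa-1)^2}{4\kappa},
\label{nu}
\end{equation}
which for the amplifier equals $\eta(1+\eta)(|G|-|G|^{-1})^2$. The channel is entanglement breaking, meaning that its output is always separable from a noiseless reference system, if and only if $\mu\geq(\kappa+1)/2$ \cite{Holevo}. This is the condition $\nu\geq1$. As usual, the separable states are the trace norm closure of the mixtures of product states.

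Let $\mathcal H$ be the Hilbert space of the mode. We call $\Phi$ \emph{$K$-transparent} if there is a sequence of bounded linear maps $E:\mathbb C^K\to\mathcal H$ (encoders) and $D:\mathcal H\to\mathbb C^K$ (filters) along which
\begin{equation}
D\,\Phi(EXE^\dagger)\,D^\dagger\longrightarrow X
\quad\text{for all } K\times K \text{ matrices } X.
\label{transp}
\end{equation}
The physical meaning is as follows. Let $|\Omega_K\rangle=K^{-1/2}\sum_{\alpha}|\alpha,\alpha\rangle$. Prepare the state proportional to $(E\otimes I)|\Omega_K\rangle$, send the mode through $\Phi$, and postselect on a measurement outcome with Kraus operator proportional to $D$. Up to a rescaling of $D$, eq.~(\ref{transp}) is equivalent to the fidelity of the resulting state with $|\Omega_K\rangle$ tending to one.

Mixed inputs and filters with several Kraus operators give nothing more, since their fidelity is a weighted mean of fidelities of the above kind. In particular, increasing $\mu$ amounts to following $\Phi$ by a random displacement and cannot create transparency. Transparency at $\nu=0$ will therefore follow from that at small positive $\nu$, and we assume $\nu>0$. By continuity, $E$ and $D$ may be taken to involve finitely many Fock states.

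It is convenient to express (\ref{transp}) in terms of $\nu$ alone. Local filters were used for a similar reduction of qubit channels in \cite{FFK}. Put $\tau=\mu+(\kappa+1)/2$, $p=1-1/\tau$ and $q=1-\kappa/\tau$. Then $p,q>0$ and
\begin{equation}
c\equiv\frac{\sqrt\kappa}{\tau\sqrt{pq}}=\frac1{\sqrt\nu}.
\end{equation}
For coherent states one has $\langle z|\Phi(|s\rangle\langle s|)|z\rangle=\tau^{-1}\exp(-|z-\sqrt\kappa s|^2/\tau)$. Analytic continuation gives
\begin{multline}
\langle0|e^{ta}\,\Phi\big(e^{sa^\dagger}|0\rangle\langle0|e^{\bar s'a}\big)\,e^{\bar t'a^\dagger}|0\rangle\\
=\frac1\tau\exp\Big[q\,s\bar s'+p\,t\bar t'+\frac{\sqrt\kappa}{\tau}(st+\bar s'\bar t')\Big],
\label{kernel}
\end{multline}
where $a$ is the annihilation operator and a bar denotes complex conjugation.

We use the Bargmann space \cite{Bargmann} of entire functions of $\xi=(x,y)\in\mathbb C^2$. Its inner product is $\langle\Psi',\Psi\rangle=\int\overline{\Psi'}\Psi\,e^{-|\xi|^2}d\xi$, with $d\xi=d^2x\,d^2y/\pi^2$, and the monomials $x^jy^k/\sqrt{j!k!}$ form an orthonormal basis. Define
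\begin{equation}
[f,g](x,y)=e^{c\,\partial_x\partial_y}f(x)g(y).
\end{equation}
Since $[e^{sx},e^{ty}]=e^{cst+sx+ty}$, we have
\begin{equation}
\big\langle[e^{s'x},e^{t'y}],[e^{sx},e^{ty}]\big\rangle
=\exp\big[s\bar s'+t\bar t'+c(st+\bar s'\bar t')\big].
\label{gen}
\end{equation}
Any encoder and filter involving finitely many Fock states can be written as
\begin{equation}
E|\alpha\rangle=f_\alpha(a^\dagger/\sqrt q)|0\rangle,\qquad
\langle\beta|D=\sqrt\tau\,\langle0|g_\beta(a/\sqrt p),
\label{ED}
\end{equation}
with polynomials $f_\alpha$ and $g_\beta$. Comparing Taylor coefficients in (\ref{kernel}) and (\ref{gen}), we find
\begin{equation}
\langle\beta|D\,\Phi\big(E|\alpha\rangle\langle\alpha'|E^\dagger\big)D^\dagger|\beta'\rangle
=\big\langle[f_{\alpha'},g_{\beta'}],[f_\alpha,g_\beta]\big\rangle .
\label{gram}
\end{equation}
Thus $\Phi$ is $K$-transparent exactly when this Gram matrix can be brought arbitrarily close to $\delta_{\alpha\beta}\delta_{\alpha'\beta'}$, with indices running from $1$ to $K$.

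We may also use power series $f=\sum_n\gamma_nx^n/\sqrt{n!}$ whose coefficients $\gamma_n$ decay faster than every exponential. We call these \emph{admissible}. Indeed,
\begin{equation}
\bigg\|\bigg[\frac{x^n}{\sqrt{n!}},\frac{y^{n'}}{\sqrt{n'!}}\bigg]\bigg\|^2
=\sum_l c^{2l}\binom nl\binom{n'}l\leq(1+c)^{n+n'},
\end{equation}
so for admissible $f$ and $g$ the brackets of their polynomial truncations converge to $[f,g]$ in norm. Derivatives of admissible functions are admissible.

\medskip
\noindent{\it A. Transmission of a Qubit}.~
Suppose that $\nu<3/4$, that is, $c\cos(\pi/6)>1$. We can then fix $\sigma$ and $\phi$ such that
\begin{equation}
\frac\pi6<\pi\sigma<\phi<\frac\pi2,\qquad c\cos\phi>1.
\label{choice}
\end{equation}
For $\alpha,\beta\in\{1,2\}$ and $R>0$, take
\begin{equation}
\begin{split}
f_\alpha(x)&=\sum_{n=0}^\infty\frac{(-1)^nR^{3n+\alpha}\,x^{3n+\alpha-1}}{n!\,\Gamma(1+\sigma(3n+\alpha))},\\
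g_\beta(y)&=\sum_{n=0}^\infty\frac{R^{3n+\beta}\,y^{3n+\beta-1}}{n!\,\Gamma(1+\sigma(3n+\beta))}.
\end{split}
\label{code}
\end{equation}
These are Wright functions \cite{Wright} multiplied by monomials. The two code words have photon numbers congruent to $0$ and $1$ modulo $3$. By Stirling's formula, the nonzero coefficients $\gamma_n$ of each series have modulus $\exp[-(\sigma-\frac16)n\ln n+O(n)]$, so the series are admissible. We shall show that, in norm,
\begin{equation}
\lim_{R\to\infty}[f_\alpha,g_\beta]=\delta_{\alpha\beta}Z_\alpha\,e^{-xy/c},\qquad
Z_\alpha=\frac{2\pi}{3\sqrt3\,c\,\Gamma(1-\alpha/3)^2}.
\label{limit}
\end{equation}
The essential point is that the same function $e^{-xy/c}$ appears for both code words. The proof uses the Mellin--Barnes method \cite{PK}, with a remainder estimate that is uniform over all Taylor coefficients.

Write $[f_\alpha,g_\beta]=\sum_{j,k\geq0}S_{jk}\,x^jy^k/(j!k!)$, where
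\begin{equation}
S_{jk}=\sum_{l=0}^\infty\frac{c^l}{l!}\,f_\alpha^{(j+l)}(0)\,g_\beta^{(k+l)}(0).
\label{S}
\end{equation}
This vanishes unless $j-k\equiv\alpha-\beta$, which we now assume. All congruences are modulo $3$. For complex $l$, put $m=l+j+1$ and $m'=l+k+1$, and define
\begin{align}
u_\alpha(m)&=\frac{\Gamma(m)}{\Gamma(1+\frac{m-\alpha}3)\,\Gamma(1+\sigma m)},\\
H(l)&=\frac{\pi/3}{\sin\frac{\pi(m-\alpha)}3}\;\frac{c^l}{\Gamma(l+1)}\;R^{m+m'}u_\alpha(m)\,u_\beta(m').
\label{H}
\end{align}
The function $H$ can have poles only at integers $l$, and there are three cases.

(i) For $l\geq0$ the poles come from the sine and lie at $m=3n+\alpha$, where the first factor has residue $(-1)^n$. The residues of $H$ are precisely the nonzero terms of (\ref{S}).

(ii) Let $l<0$ and $m\equiv\alpha$, so that $m'\equiv\beta$. Then $u_\alpha(m)$ is regular, because a pole of $\Gamma(m)$ at $m\leq0$ is cancelled by one of $\Gamma(1+(m-\alpha)/3)$. The same holds for $u_\beta(m')$. The pole from the sine is cancelled by the zero of $1/\Gamma(l+1)$, so $H$ is regular.

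(iii) Let $l<0$ and $m\not\equiv\alpha$. The sine does not vanish, and $1/\Gamma(l+1)$ has a simple zero. A pole therefore requires both $m\leq0$ and $m'\leq0$.

We integrate $H$ upwards along the line
\begin{equation}
{\rm Re}\,l=-P,\qquad P=\frac{j+k}2+\frac54,
\label{line}
\end{equation}
on which ${\rm Re}(m+m')=-1/2$. The only pole of type (iii) to its right has $m=m'=0$. It occurs only when $j=k$, and hence $\alpha=\beta$. Near this pole $\Gamma(m)^2\sim m^{-2}$ and $1/\Gamma(l+1)\sim(-1)^jj!\,m$, so its residue is $-Z_\alpha\,j!\,(-1/c)^j$.

Next consider the arcs $|l|=n+1/2$, ${\rm Re}\,l\geq-P$, with $n\to\infty$ and $j,k,R$ fixed. On them Stirling's formula gives
\[
\ln|H|\leq-(2\sigma-\tfrac13)\,{\rm Re}\,l\,\ln|l|-\pi(\tfrac12-\sigma)|{\rm Im}\,l|+O(|{\rm Re}\,l|+\ln|l|).
\]
Since $1/6<\sigma<1/2$, the arcs contribute nothing in the limit. Closing the contour to the right, we obtain
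\begin{equation}
S_{jk}=\delta_{\alpha\beta}\delta_{jk}Z_\alpha\,j!\,(-1/c)^j-I_{jk},\qquad
I_{jk}=\frac1{2\pi}\int_{-\infty}^\infty H(-P+it)\,dt .
\label{MB}
\end{equation}
The first term sums to the right hand side of (\ref{limit}). It remains to bound $I_{jk}$. Below, $C$ denotes constants independent of $j,k,t$ and $R$.

For fixed real $A,B$ and all complex $z$,
\begin{equation}
|\Gamma(A+z)\Gamma(B-z)|^{-1}\leq C(1+|z|)^{1-A-B}e^{\pi|{\rm Im}\,z|}.
\label{pair}
\end{equation}
The reverse inequality holds, with another positive constant, if $A+z$ and $B-z$ stay at distance at least $1/4$ from the integers. For large $z$ with ${\rm Re}\,z\geq0$, both statements follow from the reflection formula and $\Gamma(z+1-B)/\Gamma(z+A)\sim z^{1-A-B}$. The other half plane follows by symmetry, and bounded $z$ by compactness.

On the line (\ref{line}) we have $m=(j-k)/2-1/4+it$ and $\overline{m'}=-1/2-m$. Both are at distance at least $1/4$ from the integers. In modulus, the gamma functions in $u_\alpha(m)u_\beta(m')$ thus form three pairs of the type (\ref{pair}), with
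\[
(A,B,z)=(0,-\tfrac12,m),\quad(1-\tfrac\alpha3,\tfrac56-\tfrac\beta3,\tfrac m3),\quad(1,1-\tfrac\sigma2,\sigma m).
\]
We use the reverse inequality for the first pair and (\ref{pair}) for the other two. The resulting powers of $1+|m|$ are $-3/2$, at most $1/2$, and $\sigma/2-1$. Their sum is negative, and so
\begin{equation}
|u_\alpha(m)u_\beta(m')|\leq Ce^{-\pi(2/3-\sigma)|t|}.
\end{equation}
The first factor in (\ref{H}) is at most $Ce^{-\pi|t|/3}$ in modulus. Furthermore,
\begin{equation}
\frac1{|\Gamma(l+1)|}\leq e^{\pi|t|}\,|\Gamma(P-it)|\leq\frac{\Gamma(P)}{(\cos\phi)^P}\,e^{(\pi-\phi)|t|}.
\end{equation}
Here the first step is the reflection formula. The second follows on rotating the ray of integration in Euler's integral through the angle $\pm\phi$. Altogether,
\begin{equation}
|H(-P+it)|\leq CR^{-1/2}\,\Gamma(P)\,(c\cos\phi)^{-P}e^{-(\phi-\pi\sigma)|t|}.
\end{equation}
Logarithmic convexity of $\Gamma$ gives $\Gamma(P)\leq\Gamma(P+\frac34)\leq\sqrt{(j+1)!(k+1)!}$. Integrating over $t$, we arrive at
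\begin{equation}
\frac{|I_{jk}|}{\sqrt{j!k!}}\leq CR^{-1/2}\,\frac{\sqrt{(j+1)(k+1)}}{(c\cos\phi)^{(j+k)/2}}.
\label{error}
\end{equation}
The left hand side is the modulus of a coefficient of the remainder in the orthonormal basis. By (\ref{choice}) these coefficients decay geometrically in $j+k$. This proves (\ref{limit}), with an error $O(R^{-1/2})$. The geometric decay also shows that (\ref{limit}) remains true in norm after any fixed number of differentiations in $x$ and $y$.

Since $\|e^{-xy/c}\|^2=1/(1-\nu)$, the functions $\sqrt{1-\nu}\,f_\alpha/Z_\alpha$ and $g_\beta$ have a Gram matrix (\ref{gram}) that tends to $\delta_{\alpha\beta}\delta_{\alpha'\beta'}$. Hence $\Phi$ is $2$-transparent.

\medskip
\noindent{\it B. Higher Dimensions}.~
The qubit does not use up the channel. We now show that a full copy of $\Phi$ remains available alongside it. Let $\Theta=e^{-xy/c}$ and $\lambda=\sqrt{c^2-1}$, and put
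\begin{equation}
\{v,w\}=v(\lambda\partial_x)\,w(-\lambda\partial_y)\,\Theta .
\end{equation}
For exponentials this is a translate of $\Theta$,
\[
\{e^{sx},e^{ty}\}=\Theta(x+\lambda s,y-\lambda t)=e^{(\lambda^2st+\lambda tx-\lambda sy)/c}\,\Theta .
\]
A Gaussian integration gives
\[
\big\langle e^{A'x+B'y}\Theta,e^{Ax+By}\Theta\big\rangle
=\frac1{1-\nu}\exp\frac{A\bar A'+B\bar B'-(AB+\bar A'\bar B')/c}{1-\nu}.
\]
We substitute $A=\lambda t/c$ and $B=-\lambda s/c$, and likewise for the primed variables. Using $\lambda^2/c^2=1-\nu$ and $(\lambda^2+1)/c=c$, we find that the inner product of two translates is $(1-\nu)^{-1}$ times (\ref{gen}). Therefore, for all polynomials,
\begin{equation}
(1-\nu)\big\langle\{v',w'\},\{v,w\}\big\rangle=\big\langle[v',w'],[v,w]\big\rangle .
\label{self}
\end{equation}

Now let $v_1,\dots,v_K$ and $w_1,\dots,w_K$ be polynomials. From (\ref{code}) form the two families of $2K$ admissible functions
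\begin{equation}
f_{\alpha j}=\frac{\sqrt{1-\nu}}{Z_\alpha}\,v_j(\lambda\partial_x)f_\alpha,\qquad
g_{\beta k}=w_k(-\lambda\partial_y)g_\beta .
\end{equation}
Derivatives commute with $e^{c\partial_x\partial_y}$, so $[f_{\alpha j},g_{\beta k}]\to\delta_{\alpha\beta}\sqrt{1-\nu}\,\{v_j,w_k\}$ in norm as $R\to\infty$. By (\ref{self}), the new Gram matrix tends to $\delta_{\alpha\beta}\delta_{\alpha'\beta'}$ times that of the $[v_j,w_k]$. Thus $K$-transparency implies $2K$-transparency. Transparency also passes to smaller dimensions by restriction, and we conclude that
\begin{equation}
\nu<\tfrac34\quad\Longrightarrow\quad\Phi\text{ is $K$-transparent for every finite }K.
\label{all}
\end{equation}

\medskip
\noindent{\it II. Amplification of Two Entangled Modes}:~
We now send modes $a$ and $b$ through independent channels $\Phi_1$ and $\Phi_2$. Local filters cannot turn a separable state into an entangled one. If the filtered output is entangled, then so is the output of the amplifiers themselves. The statements on survival below therefore involve no postselection.

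\medskip
\noindent{\it A. The Symmetric Case}.~
Let $\Phi_1=\Phi_2$ with $\nu<3/4$, and take the input proportional to $(E\otimes E)|\Omega_K\rangle$. By (\ref{transp}) and (\ref{all}), the output filtered by $D\otimes D$ tends to $|\Omega_K\rangle$, and is eventually entangled. For $\nu>0$ and $K=2$ the input is, explicitly, a sufficiently long truncation of
\begin{equation}
|\psi\rangle\propto\sum_{\alpha=1}^2Z_\alpha^{-2}\,f_\alpha(a^\dagger/\sqrt q)\,f_\alpha(b^\dagger/\sqrt q)\,|0,0\rangle ,
\end{equation}
with $f_\alpha$ from (\ref{code}) and $R$ large. In terms of the channel parameters, entanglement survives if $\mu<\frac12\sqrt{\kappa^2+\kappa+1}$. For an amplifier this reads
\begin{equation}
|G|^2<\frac{\big(\sqrt3+\sqrt{(1+4\eta)(3+4\eta)}\,\big)^2}{16\,\eta(1+\eta)},
\label{sym}
\end{equation}
with no restriction on the gain when $\eta=0$.

For comparison, the squeezed vacuum with squeezing parameter $r$ requires $|G|^2<(2+2\eta)/(1+2\eta+e^{-2r})$ \cite{AC}. The condition of \cite{FZ} is $\mu<\frac12\sqrt{\kappa^2+1}$, which is $\nu<1/2$. The limiting values of $|G|^2$ are as follows.
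\begin{center}
\begin{tabular}{lcc}
\hline
 & $\eta=1/2$ & $\eta\to0$\\
\hline
Squeezed vacuum, $r\to\infty$ \cite{AC} & $3/2$ & $2$\\
Filippov and Ziman \cite{FZ} & $(4+\sqrt7)/3\approx2.22$ & $\sim1/(2\eta)$\\
Eq.~(\ref{sym}) & $(3+\sqrt5)/2\approx2.62$ & $\sim3/(4\eta)$\\
Entanglement breaking \cite{Holevo} & $3$ & $\sim1/\eta$\\
\hline
\end{tabular}
\end{center}
Moreover, throughout the range (\ref{sym}) the input can be chosen so that one copy of the output yields, on filtering, any prescribed number of almost perfect Bell pairs. Applying $E$ and $D$ to each of several modes delivers any multipartite state of finite dimension in the same way.

\medskip
\noindent{\it B. The Asymmetric Case}.~
Let $\nu_1<3/4$, and let $\Phi_2$ be any channel, Gaussian or not, that is not entanglement breaking. The separable states form a closed convex set, and vectors of finite Schmidt rank are dense. Hence there are a finite $K$ and a vector $|\chi\rangle\in\mathbb C^K\otimes\mathcal H$, which may be taken to have bounded photon number, such that
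\[
\rho=({\rm id}\otimes\Phi_2)(|\chi\rangle\langle\chi|)
\]
is entangled. Choose $E$ and $D$ for $\Phi_1$ according to (\ref{all}), and send $(E\otimes I)|\chi\rangle$ through $\Phi_1\otimes\Phi_2$. The output filtered by $D\otimes I$ tends to $\rho$ in trace norm, and so is eventually entangled. If instead $\Phi_2$ is entanglement breaking, every output is separable. For two phase insensitive channels with $\nu_1<3/4$ we have thus proved that
\begin{equation}
\text{some two-mode input remains entangled}\quad\Longleftrightarrow\quad\nu_2<1 .
\label{asym}
\end{equation}
The input can be taken pure and of bounded photon number. If the first amplifier satisfies (\ref{sym}), the critical gain of the second is exactly $|G_2|^2=1+1/\eta_2$, the same as if the first were absent.

The sufficient condition of Filippov and Termanova \cite{FT} is
\[
\kappa_1\mu_2^2+\kappa_2\mu_1^2<\tfrac14(\kappa_1+\kappa_2)(1+\kappa_1\kappa_2),
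\]
which by (\ref{nu}) is $\nu_1+\nu_2<1$. It covers half of the square $0\leq\nu_1,\nu_2<1$, outside which no entanglement survives. Eq.~(\ref{asym}) and its mirror image contain this triangle and cover $15/16$ of the square.

\medskip
\noindent{\it III. The Threshold for Transparency}:~
We next show that the constant $3/4$ in (\ref{all}) cannot be increased by any choice of states and filters. Let $\nu>3/4$, that is, $\sqrt3\,c<2$. Fix $\varrho$ with $1/2<\varrho<1$ and $\sqrt3\,c\varrho<1$, and set
\begin{equation}
\epsilon=\frac{1-\sqrt3\,c\varrho}2>0,\qquad
\omega=\frac1\pi\arccos\frac1{2\varrho}>0 .
\end{equation}
Let $f_1,f_2,g_1,g_2$ now be arbitrary polynomials, each possibly multiplied by the exponential of a linear function. Write $\Psi_{\alpha\beta}=[f_\alpha,g_\beta]$ and
\begin{equation}
\hat\Psi_{\alpha\beta}(\xi)=|\Psi_{\alpha\beta}(\xi)|\,e^{-|\xi|^2/2},\qquad
W_{\alpha\beta}(\xi)=\int\hat\Psi_{\alpha\beta}(\xi+\xi')\,e^{-\epsilon|\xi'|^2}d\xi' .
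\end{equation}

The idea is to compare two pairings of three inputs with three outputs. Put
\[
U=f_1(x_1)f_1(x_2)f_2(x_3)\,g_1(y_1)g_1(y_2)g_2(y_3),
\]
and let $L_0=\sum_{i=1}^3\partial_{x_i}\partial_{y_i}$ and $L_1=\sum_{i=1}^3\partial_{x_i}\partial_{y_{i+1}}$, with $y_4=y_1$. Then
\begin{equation}
\begin{split}
U_0&\equiv e^{cL_0}U=\Psi_{11}(x_1,y_1)\Psi_{11}(x_2,y_2)\Psi_{22}(x_3,y_3),\\
U_1&\equiv e^{cL_1}U=\Psi_{11}(x_1,y_2)\Psi_{12}(x_2,y_3)\Psi_{21}(x_3,y_1).
\end{split}
\end{equation}
The two pairings are connected by the entire function
\begin{equation}
h(\zeta)=\big(e^{c\zeta(L_1-L_0)}U_0\big)(0)=\big(e^{c(\zeta-1)(L_1-L_0)}U_1\big)(0).
\label{h}
\end{equation}
Here $L_1-L_0=\partial_{\mathbf x}\cdot(\Pi-I)\partial_{\mathbf y}$, where $\Pi$ is the matrix of a cyclic permutation of three objects. Its eigenvalues are the cube roots of unity, so $\|\Pi-I\|=\sqrt3$.

For a $3\times3$ matrix $M$ with $\|M\|<1$, the reproducing property of the Bargmann space gives
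\[
\big(e^{\partial_{\mathbf x}\cdot M\partial_{\mathbf y}}U_i\big)(0)
=\int e^{\bar{\mathbf x}\cdot M\bar{\mathbf y}}\,U_i(\mathbf x,\mathbf y)\,e^{-|\mathbf x|^2-|\mathbf y|^2}\,d\xi_1d\xi_2d\xi_3 .
\]
We apply this to the two forms of (\ref{h}) and use $|\bar{\mathbf x}\cdot M\bar{\mathbf y}|\leq\|M\|(|\mathbf x|^2+|\mathbf y|^2)/2$. The result is
\begin{equation}
\begin{aligned}
|h(\zeta)|&\leq W_{11}(0)^2\,W_{22}(0)&&\text{for }|\zeta|\leq\varrho,\\
|h(\zeta)|&\leq W_{11}(0)W_{12}(0)W_{21}(0)&&\text{for }|\zeta-1|\leq\varrho .
\end{aligned}
\end{equation}
Because $\varrho>1/2$ the two discs overlap, and a fraction $\omega$ of the circle $|\zeta|=\varrho$ lies in the second. As in the classical two constants theorem, we bound $\ln|h(0)|$ by the mean of the subharmonic function $\ln|h|$ over this circle. At $\xi=0$ this yields
\begin{equation}
\hat\Psi_{11}^2\hat\Psi_{22}\leq W_{11}^{2-\omega}\,W_{22}^{1-\omega}\,(W_{12}W_{21})^\omega .
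\label{local}
\end{equation}

The same inequality holds at every point $\xi_0=(x_0,y_0)$. To see this, put $s=-\bar x_0$ and $t=-\bar y_0$, and replace
\[
f_\alpha(x)\to e^{sx}f_\alpha(x+x_0-ct),\qquad g_\beta(y)\to e^{ty}g_\beta(y+y_0-cs).
\]
Then $\Psi_{\alpha\beta}(\xi)$ becomes $e^{cst+sx+ty}\Psi_{\alpha\beta}(\xi+\xi_0)$. Hence $\hat\Psi_{\alpha\beta}(\xi)$ becomes $\hat\Psi_{\alpha\beta}(\xi+\xi_0)$ times a common constant, which cancels in (\ref{local}).

We multiply (\ref{local}) by its counterpart with the labels $1$ and $2$ exchanged, and take the cube root. With $\theta=2\omega/3$,
\[
\hat\Psi_{11}\hat\Psi_{22}\leq(W_{11}W_{22})^{1-\theta}(W_{12}W_{21})^\theta .
\]
By Young's inequality the $L^2(d\xi)$ norm of $W_{\alpha\beta}$ is at most $\epsilon^{-2}\|\Psi_{\alpha\beta}\|$. Integrating over $\xi$ and using H\"older's inequality, we obtain
\begin{equation}
|\langle\Psi_{22},\Psi_{11}\rangle|\leq\epsilon^{-4}\big(\|\Psi_{11}\|\|\Psi_{22}\|\big)^{1-\theta}\big(\|\Psi_{12}\|\|\Psi_{21}\|\big)^\theta .
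\label{nogo}
\end{equation}
If the Gram matrix (\ref{gram}) tended to $\delta_{\alpha\beta}\delta_{\alpha'\beta'}$, the left hand side would tend to $1$ and the right hand side to $0$. So $\Phi$ is not $2$-transparent. Combining this with (\ref{all}), we have for every $K\geq2$
\begin{equation}
\Phi\text{ is $K$-transparent if }\nu<\tfrac34,\text{ and is not if }\nu>\tfrac34 .
\label{sharp}
\end{equation}

The negative statement carries over to two noisy arms. Suppose that $\nu_1>3/4$. Whatever is done to mode $b$ to extract a qubit merely prepares a mixed state of that qubit and the input of $\Phi_1$. The Bell state fidelity obtainable by local operations, classical communication and postselection is therefore bounded away from one, uniformly over all inputs. The proof of (\ref{nogo}) also applies to $\Phi^{\otimes N}$, with $x,y\in\mathbb C^N$ and $\epsilon^{-4N}$ in place of $\epsilon^{-4}$. No fixed number of channel uses moves the threshold.

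Approaching a maximally entangled state by filtering a single copy was called quasi-distillation in \cite{HHH}. For finite dimensional states of full rank it is impossible \cite{Kent,HHH}, since a separable component survives every filter. Shchukin and van Loock \cite{SvL} recently showed that entangled Gaussian states have no separable component. Eq.~(\ref{sharp}) shows that quasi-distillation of such states nevertheless has a threshold. Indeed, every input $(E\otimes I)|\Omega_K\rangle$ of bounded photon number can be obtained from a two-mode squeezed vacuum with $r>0$ by filtering mode $b$. The squeezed vacuum with only mode $a$ amplified, as considered in \cite{AC}, is therefore quasi-distillable for $\nu<3/4$ and is not for $\nu>3/4$, whatever the value of $r>0$.

\medskip
In conclusion, we have found the exact condition for two-mode entanglement to survive a pair of phase insensitive channels whenever one of them has $\nu<3/4$. For identical channels this extends the known range of survival from $\nu<1/2$ to $\nu<3/4$, and the latter value is the exact threshold for almost perfect postselected transmission. These are limits of principle. In contrast to the one-photon states of \cite{FZ,FT}, our inputs may need many photons, and we have not estimated the success probability of the filters. We have not settled transparency at $\nu=3/4$ itself. Nor have we determined whether entanglement can survive when both $\nu_1$ and $\nu_2$ lie in $[3/4,1)$, since (\ref{nogo}) limits the fidelity of the output but does not make it separable.

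\end{document}
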